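\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\clr}{\mathsf{c}}
\renewcommand{\Pr}{\mathbb{P}}

\title[A short proof of exponential decay in the loop $O(n)$ model]
{A short proof of exponential decay in the loop $O(n)$ model with large $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duminil-Copin, Peled, Samotij and Spinka proved that, when $n$ is large, loop
lengths in the loop $O(n)$ model on the hexagonal lattice have exponential tails
for all edge weights $x$ at once. We give a short, self-contained proof of their
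theorem. It rests on a single estimate for the probability that no loop visits a
given connected set, which we derive from supermultiplicativity of the partition
function and a parity argument. The resulting bound has the optimal power of
$n$. The same estimate also yields their theorem on the decay of the two-point
function.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Domany, Mukamel, Nienhuis and Schwimmer~\cite{DMNS} proposed the loop $O(n)$
model as a graphical counterpart of the spin $O(n)$ model. Its predicted phase
diagram~\cite{Nie,PS} has long loops only for $n\le2$. For $n>2$, loop lengths
should have exponential tails whatever the edge weight. The corresponding
prediction for the spin model is the subject of the recent
preprints~\cite{OAI,DHY}, but the passage between the two models is only
heuristic.

Let $\HH$ be the hexagonal lattice and $V$ its vertex set. We identify a subset
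of $V$ with the subgraph it induces. A \emph{domain} is a non-empty finite set
$H\subset V$ such that $H$ and $V\setminus H$ are both connected. A \emph{loop}
is a simple cycle of $\HH$, and a \emph{configuration} in a finite set
$S\subset V$ is a union $\omega$ of vertex-disjoint loops in $S$. We write
$|\omega|$ for its number of edges and $L(\omega)$ for its number of loops.

\begin{definition}
For $n,x>0$ and a finite set $S\subset V$, put
\[
 \phi(\omega):=x^{|\omega|}n^{L(\omega)},\qquad
 Z(S):=\sum_{\omega\text{ a configuration in }S}\phi(\omega),
\]
so that $Z(\emptyset)=1$. The loop $O(n)$ measure in a domain $H$, with vacant
boundary conditions, is $\Pr_{H,n,x}(\omega):=\phi(\omega)/Z(H)$. We also set
$\Pr_{H,n,\infty}:=\lim_{x\to\infty}\Pr_{H,n,x}$.
\end{definition}

Glazman and Manolescu~\cite{GM} proved exponential decay for $n>1$ and
$x<1/\sqrt3+\varepsilon(n)$. Duminil-Copin, Peled, Samotij and
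Spinka~\cite{DPSS} proved it for large $n$ and all $x$, by means of a
\emph{repair map}. Their argument is presented in~\cite[Section~3.6]{PS} and is
adapted to quantum spin chains in~\cite{BR}. The purpose of this note is to prove
their theorem more simply.

\subsection{Results}

A \emph{hexagon} is a face of $\HH$, viewed as a set of six vertices. Color the
hexagons with $0,1,2$ so that adjacent ones differ. Every vertex then lies in
exactly one hexagon of each color. A set $S\subset V$ is \emph{of type $\clr$} if
it is a union of hexagons of color $\clr$, and it is \emph{typed} if this holds
for some $\clr$. For domains, this is the notion of type used in~\cite{DPSS}. The
complement of a typed set is typed. A loop \emph{surrounds} a vertex $u$ if it
meets every infinite simple path starting at $u$.

\begin{thm}\label{thm:loops}
Let $n\ge10^{45}$ and $x\in(0,\infty]$, let $H$ be a typed domain and let
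$u\in H$. For every integer $k>6$,
\begin{equation}\label{eq:loops}
 \Pr_{H,n,x}(\text{some loop of length $k$ surrounds $u$})
 \le n\,\big(4000\,n^{-1/6}\big)^k .
\end{equation}
For any $\alpha<1/15$, this probability is at most $n^{-\alpha k}$ once
$n\ge n_0(\alpha)$.
\end{thm}

The last assertion is the main theorem of~\cite{DPSS} (Theorem~1.4 there), whose
proof gives $\alpha=1/800$. No $\alpha>1/15$ is possible; see
Section~\ref{sec:discussion}.

The second result concerns the two-point function. Given distinct $u,v\in H$,
consider the sets $\lambda$ of edges of $H$ whose vertices of odd degree are
exactly $u$ and $v$. In each such $\lambda$ choose a simple path $p_\lambda$ from
$u$ to $v$. The remaining edges form a configuration $\omega_\lambda$. Let
$J(\lambda):=3n/(n+2)$ if $\lambda$ contains three internally disjoint paths from
$u$ to $v$, let $J(\lambda):=1$ otherwise, and define
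\[
 \rho_H(u,v):=\frac1{Z(H)}\sum_\lambda
 J(\lambda)\,x^{|\lambda|}n^{L(\omega_\lambda)} .
\]

\begin{thm}[{\cite[Theorem~1.5]{DPSS}}]\label{thm:two-point}
Let $\alpha<1/12$, $n\ge n_0(\alpha)$ and $x\in(0,\infty)$. If $H$ is a typed
domain and $u,v\in H$ are at distance $d\ge2$ in $H$, then
$\rho_H(u,v)\le x\,n^{-\alpha d}$.
\end{thm}

\subsection{Overview of the proof}

A given loop of length $k$, with vertex set $A$, appears with probability
$nx^kZ(H\setminus A)/Z(H)$. It is therefore enough to show that
$Z(H\setminus A)/Z(H)\le(1000/t)^{|A|}$, where $t:=n^{1/6}x$. For $t\le1000$ this
is trivial. For larger $t$, we grow $A$ to a \emph{contour} $K$, that is, a
component of the set of vertices not covered by loops of length $6$. A parity
argument shows that all components of $V\setminus K$ are typed. The partition
function of a typed set depends only on its trace on one fixed sublattice, and
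this gives $Z(H)\ge t^{|K|}Z(H\setminus K)$. Summing over $K$ completes the
proof.

The underlying mechanism is that of~\cite{DPSS}: regions in different phases are
translated into a common phase, the space left over is filled with loops of
length $6$, and one gains because every other loop has length at least $10$. We
also borrow their word `flower'. For hard hexagons, the Peierls argument goes
back to Heilmann and Praestgaard~\cite{HP}. In hard-hexagon models, the use of
components of the uncovered region as contours, with translations chosen so that
the enclosed regions cannot collide, appears in Aristoff and
Radin~\cite[Lemma~3]{AR} and in Barg, Kashyap and Wang~\cite[Section~2]{BKW}.
Lemma~\ref{lem:packing} expresses that idea through partition functions, in the
manner of Pirogov--Sinai theory~\cite[Chapter~7]{FV}. The parity argument follows
Tim\'ar's approach to boundary connectivity~\cite{Tim}.

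What is new is the reduction to one estimate on unvisited sets, and the way these
tools combine to prove it. Since $K$ is grown from the loop itself, we need
neither the circuits, gardens and clusters of~\cite{DPSS} nor their inductive
search for a circuit from which the loop is visible. Since we compare partition
functions, there is no repair map, and so there are no overlaps to account for
and no preimages to reconstruct. Small $x$ needs no separate Peierls argument.

\subsection{Lattice facts}

A loop is \emph{trivial} if it is the boundary of a hexagon. We use three
standard facts and no other outside result.

\begin{fact}\label{fact}
\leavevmode
\begin{enumerate}
\item[(a)] A non-trivial loop has length at least $10$.
\item[(b)] Modulo $2$, every closed walk in $\HH$ is a sum of trivial loops.
\item[(c)] In a graph of maximum degree $\Delta$, a given vertex lies in at most
$\Delta^{2m}$ connected sets of size $m$.
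\end{enumerate}
\end{fact}

\begin{proof}
Traversed counterclockwise, a loop with $r$ right turns has $r+6$ left turns.
Five consecutive left turns close a hexagon, so a non-trivial loop has $r\ge2$.
For (b), the edges used an odd number of times form disjoint loops, and a loop is
the sum of the boundaries of the hexagons it encloses. For (c), a walk of length
$2(m-1)$ around a spanning tree determines the set.
\end{proof}

\subsection{Organization of the article}

Section~\ref{sec:main} establishes the main lemma, Section~\ref{sec:theorems}
deduces the two theorems from it, and Section~\ref{sec:discussion} comments on
their sharpness and scope.

\section{Flowers, contours and the packing inequality}\label{sec:main}

Throughout this section $x$ is finite, $t:=n^{1/6}x$, and $H$ is a domain of type
$0$. Other types are covered by renaming the colors.

\subsection{Definitions}

Let $\omega$ be a configuration in $H$. Its \emph{flowers} are the hexagons
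bounded by its trivial loops, together with the hexagons of color $0$ outside
$H$. The flowers are pairwise disjoint and cover $V\setminus H$. A vertex in no
flower is a \emph{defect}. Every other vertex is given the color of its flower.
Observe that
\begin{equation}\label{eq:same-color}
 \text{adjacent vertices which are not defects have the same color.}
\end{equation}
Indeed, if their flowers differ, then neither flower contains the edge joining
them. Both flowers thus have the one color missing from the two hexagons which do
contain that edge.

Two distinct vertices are \emph{linked} if they lie in a common hexagon. Each
vertex is linked to $12$ others, including its neighbors. A \emph{contour} of
$\omega$ is a connected component of the set of defects with respect to links.
Contours are subsets of $H$. Unless links are mentioned, connectivity refers to
the edges of $\HH$.

\subsection{Statement of the main lemma}

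\begin{lemma}\label{lem:main}
If $n\ge10^{45}$, then every non-empty connected set $A\subset H$ satisfies
\[
 Z(H\setminus A)\le(1000/t)^{|A|}\,Z(H).
\]
\end{lemma}

\subsection{The packing inequality}

Taking unions of configurations shows that, for disjoint finite sets $S$ and $T$,
\begin{equation}\label{eq:super}
 Z(S\cup T)\ge Z(S)\,Z(T),\quad\text{with equality if no edge joins $S$ to $T$.}
\end{equation}
The next lemma says that the space left between typed sets is worth a factor $t$
per vertex, even if their types differ.

\begin{lemma}\label{lem:packing}
Suppose that a finite typed set $W$ is the disjoint union of a set $K$ and typed
sets $S_1,\dots,S_r$. Then $Z(W)\ge t^{|K|}Z(S_1)\cdots Z(S_r)$.
\end{lemma}

\begin{proof}
Fix a vertex $o$, and let $z_\clr$ be the hexagon of color $\clr$ containing it.
Let $\Gamma$ be the group of color-preserving translations of $\HH$, so that the
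hexagons $z_\clr+g$, $g\in\Gamma$, partition $V$ for each $\clr$. For finite
$G\subset\Gamma$, the sets $z_0+G$, $z_1+G$ and $z_2+G$ are translates of one
another. They therefore have the same partition function, which we call $F(G)$.
By~\eqref{eq:super}, $F$ is supermultiplicative over disjoint unions. Also,
$F(\{g\})=1+nx^6\ge t^6$.

For $S\subset V$, let $G(S):=\{g\in\Gamma: o+g\in S\}$. A set $S$ of type $\clr$
contains $z_\clr+g$ exactly when it contains $o+g$, so $S=z_\clr+G(S)$. Hence
every finite typed set, whatever its type, satisfies
\[
 Z(S)=F(G(S))\qquad\text{and}\qquad |S|=6\,|G(S)| .
\]
Now $G(W)$ is the disjoint union of $G(K)$ and the sets $G(S_i)$. Comparing sizes
gives $|K|=6\,|G(K)|$, and then
\[
 Z(W)=F(G(W))\ge F(G(K))\prod_iF(G(S_i))\ge t^{|K|}\prod_iZ(S_i).\qedhere
\]
\end{proof}

\subsection{The complement of a contour}

\begin{lemma}\label{lem:typed}
If $K$ is a contour of a configuration in $H$, then every connected component of
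$V\setminus K$ is typed.
\end{lemma}

\begin{proof}
A vertex outside $K$ which is linked to $K$ is not a defect. We may therefore
give each \emph{boundary edge}, meaning an edge with exactly one endpoint in $K$,
the color of its other endpoint. Let $S$ be a component of $V\setminus K$. Pick a
boundary edge $vw$ with $v\in K$ and $w\in S$, and let $\clr$ be its color. Call
a walk \emph{even} if it traverses boundary edges of color $\clr$ an even number
of times.

A walk which stays in one hexagon and starts and ends in $K$ is even. Indeed, its
excursions out of $K$ contain no defects, so by~\eqref{eq:same-color} each of
them leaves and re-enters $K$ through edges of the same color. This has two
consequences. First, any two vertices of $K$ are joined by an even walk, since
$K$ is connected by links. Second, every trivial loop of $\HH$ is even (one that
misses $K$ has no boundary edge at all). By Fact~\ref{fact}(b), every closed walk
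is then even.

Let $v'w'$ be any boundary edge with $v'\in K$ and $w'\in S$. Step from $v$ to
$w$, walk to $w'$ inside $S$, step to $v'$, and return to $v$ by an even walk.
This closed walk is even, so $v'w'$ has color $\clr$ too.

If $S$ were not of type $\clr$, some hexagon $z$ of color $\clr$ would meet both
$S$ and its complement, and would thus contain such an edge $v'w'$. As $w'$ has
color $\clr$, its flower would be $z$. This is impossible, since $v'\in z$ is a
defect.
\end{proof}

\begin{cor}\label{cor:contour}
If $K$ is a contour of a configuration in $H$, then
$Z(H)\ge t^{|K|}Z(H\setminus K)$.
\end{cor}

\begin{proof}
The connected set $V\setminus H$ lies in one component $S_0$ of $V\setminus K$.
Its complement $W:=V\setminus S_0\subset H$ is the disjoint union of $K$ and the
other components $S_1,\dots,S_r$. By Lemma~\ref{lem:typed}, all the $S_i$ are
typed, and hence so is $W$. Lemma~\ref{lem:packing} and both parts
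of~\eqref{eq:super} give
\[
 Z(H)\ge Z(H\cap S_0)\,Z(W)
 \ge t^{|K|}Z(H\cap S_0)\prod_{i=1}^rZ(S_i)=t^{|K|}Z(H\setminus K).\qedhere
\]
\end{proof}

\subsection{Proof of the main lemma}

Since $Z(H\setminus A)\le Z(H)$, we may assume that $t>1000$. Let $\omega$ be a
configuration in $H\setminus A$, regarded as a configuration in $H$. The set $A$
is connected and consists of defects, so it lies in a single contour $K$. Trivial
loops of $\omega$ avoid $K$. A non-trivial loop consists of defects, so it either
lies in $K$ or avoids $K$. Thus $\omega$ is the union of a configuration in
$H\setminus K$ and a configuration $\eta$ in $K\setminus A$ which has no trivial
loops. Using Fact~\ref{fact}(a), then $n^{1/15}\ge1000$, and then
$|\eta|\le|K|-|A|$, we get
\[
 \phi(\eta)\le\big(n^{1/10}x\big)^{|\eta|}=\big(t\,n^{-1/15}\big)^{|\eta|}
 \le(t/1000)^{|\eta|}\le(t/1000)^{|K|-|A|}.
\]
By Fact~\ref{fact}(c) for the graph of links, there are at most $144^m$
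possibilities for $K$ with $|K|=m$. Each spans at most $3m/2$ edges, which leaves
at most $2^{3m/2}\le3^m$ possibilities for $\eta$. We sum over the contours $K$
that occur and apply Corollary~\ref{cor:contour}:
\[
 \frac{Z(H\setminus A)}{Z(H)}
 \le\sum_K3^{|K|}\Big(\frac t{1000}\Big)^{|K|-|A|}\frac{Z(H\setminus K)}{Z(H)}
 \le\Big(\frac{1000}t\Big)^{|A|}\sum_{m\ge1}\Big(\frac{432}{1000}\Big)^m .
\]
The last series is smaller than $1$. \qed

\section{Proofs of the theorems}\label{sec:theorems}

\subsection*{Proof of Theorem~\ref{thm:loops}}

The bound does not involve $x$, so the case $x=\infty$ follows from the case of
finite $x$ by taking a limit. Let $\ell$ be a loop in $H$ of length $k$, with
vertex set $A$. Lemma~\ref{lem:main} gives
\[
 \Pr_{H,n,x}(\ell\subset\omega)=nx^k\,\frac{Z(H\setminus A)}{Z(H)}
 \le n\,\big(1000\,n^{-1/6}\big)^k .
\]
Let $(u_i)_{i\in\Z}$ be a zigzag line of $\HH$ with $u_0=u$. It is a geodesic. A
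loop of length $k$ surrounding $u$ meets both of its halves, at vertices at most
$k/2$ apart, and so it contains one of $u_0,\dots,u_{k-1}$. A given vertex lies
on at most $3\cdot2^{k-2}$ loops of length $k$. Hence at most $k2^k\le4^k$ such
loops surround $u$, and a union bound proves~\eqref{eq:loops}.

By Fact~\ref{fact}(a), the event is empty for $6<k<10$. For $k\ge10$ we have
$n\le n^{k/10}$, so the bound is at most $(4000\,n^{-1/15})^k$. This is at most
$n^{-\alpha k}$ when $n^{1/15-\alpha}\ge4000$. \qed

\subsection*{Proof of Theorem~\ref{thm:two-point}}

Let $A$ be the set of inner vertices of $p_\lambda$. It is connected and has size
$a\ge d-1\ge1$. The path uses two of the three edges at each vertex of $A$, so
$\omega_\lambda$ is a configuration in $H\setminus A$. The pair
$(p_\lambda,\omega_\lambda)$ determines $\lambda$, we have $J\le3$, and at most
$3\cdot2^a$ simple paths of length $a+1$ start at $u$. By Lemma~\ref{lem:main},
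for $n\ge10^{45}$,
\[
 \rho_H(u,v)\le3\sum_{a\ge d-1}3\cdot2^a\,x^{a+1}\Big(\frac{1000}t\Big)^a
 \le18x\,\big(2000\,n^{-1/6}\big)^{d-1}
 \le x\,\big(36000\,n^{-1/6}\big)^{d/2}.
\]
This is at most $x\,n^{-\alpha d}$ for $\alpha<1/12$ and $n$ large. \qed

\section{Discussion and open questions}\label{sec:discussion}

\subsection*{Sharpness}
The power of $n$ in~\eqref{eq:loops} is optimal. Fix a typed domain $H$
containing a loop of length $k$ around $u$, and take $x=n^{-1/6}$ with $n\ge1$.
Every loop then has weight at most $1$, so $Z(H)$ is bounded by a constant $C_H$
independent of $n$. The chosen loop thus appears with probability at least
$n^{1-k/6}/C_H$. The case $k=10$ excludes every $\alpha>1/15$. Some assumption on
the domain is also necessary: \cite{DPSS} exhibits domains in which long loops
are forced at $x=\infty$.

\subsection*{Ordered phases and smaller $n$}
The paper~\cite{DPSS} also constructs limiting Gibbs measures and shows that
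typical configurations are close to a ground state when $n$ and $nx^6$ are large.
We have not reproved those results. Nor have we tried to optimize the constants.
Lemma~\ref{lem:packing} and Corollary~\ref{cor:contour} hold for all $n,x>0$, and
large $n$ is needed only to outweigh the number of contours and of loops.
Reaching all $n>2$ appears to require an argument that avoids this counting.

\end{document}
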